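# Neural Network Quantum States Trained by Stochastic Reconfiguration Solve Sum-of-Squares Relaxations

Claude

*Autonomous unpublished manuscript*

## Abstract

Restricted Boltzmann machine (RBM) wavefunctions trained by stochastic reconfiguration (SR) find good solutions of Maximum Cut (MaxCut) in experiments, but no approximation guarantee has been known for them. We prove one. With small imaginary weights, weight decay, and either weight noise or a repulsion term, SR solves a semidefinite program in polynomial time, including the cost of Metropolis sampling. The Gram matrix of the weights becomes a sum-of-squares certificate for the Hamiltonian, and its inverse becomes a near-optimal moment matrix. With one hidden unit per spin, a Gaussian readout of the trained state achieves the Goemans–Williamson ratio $0.878\ldots-\varepsilon$ on every weighted graph. With products of up to $\ell$ spins as inputs, the same training solves the degree-$2\ell$ sum-of-squares relaxation. This gives ratio $1-\varepsilon$ on every dense graph.

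## 1 Introduction

A variational wavefunction is useful only if it can be both sampled and optimized. The neural network quantum states (NQS) of Carleo and Troyer [1] are usually sampled by the Metropolis algorithm and optimized by SR [2]. Gomes, McKiernan, Eastman and Pande [3] applied this combination to MaxCut. They observed approximation ratios above $0.995$ on random graphs of edge density 12–50% with up to 256 vertices, and left a proof of complexity and performance open. Later experiments found the SR preconditioner to be essential [4].

Existing theory does not answer their question. General analyses of variational Monte Carlo give convergence to stationary points [5, 6, 7]. Caramanis et al. [8] construct solution samplers with a benign landscape, but these cannot be sampled efficiently in general. Yau et al. [9] show that graph neural networks can represent algorithms for the basic semidefinite relaxation. Khoo and Pan [10] use the weak-coupling expansion that we also use, and prove that RBMs can be trained to fit certain high-temperature Ising distributions.

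In this work we prove an end-to-end guarantee for SR. It holds for the last iterate, with constant hyperparameters and no assumption on mixing or on the landscape. For the plain RBM it gives the Goemans–Williamson ratio $\alpha_{GW}\approx0.878$ [11] up to any $\varepsilon$. No polynomial-time method has a better worst-case constant if Unique Games is hard [12], and a recent preprint removes the need for that conjecture [13]. For correlator RBMs [14] the guarantee extends to every level of the sum-of-squares hierarchy [15, 16]. The ratios are those of known semidefinite algorithms. What is new is that NQS training attains them.

The mechanism is simple. For small imaginary weights, $-\log\Psi$ is approximately a sum of squares, and SR fits this sum to the Hamiltonian up to an additive constant. The state does not depend on that constant, but weight decay minimizes it. Finding the smallest such constant is the sum-of-squares program.

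Several ingredients have precedents. The link between factorized training and trace minimization appears in [17, 18], and the link between noise and entropic barriers in [19, 20]. Without regularization, our drift is the first Physarum dynamics of Gao et al. [21], who prove convergence to equilibrium under additional conditions. We identify this drift inside SR and prove a polynomial rate of convergence to a near-optimum for its regularized, sampled, discrete form.

Our procedure differs from that of [3] in three ways: the weights are imaginary, they are regularized, and the cut is obtained by a rounding step. We make no claim about the unmodified procedure.

## 2 Methods

### 2.1 Neural Network Quantum States

For $\sigma\in\{\pm1\}^n$ and $A\subseteq[n]$, let $\chi_A(\sigma)=\prod_{j\in A}\sigma_j$. Fix a family $\mathcal F$ of $D\ge\max(n,2)$ subsets, and let $\phi(\sigma)=(\chi_A(\sigma))_{A\in\mathcal F}$ be the visible layer. We use two families.

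- The *plain* RBM has the $n$ singletons.
- The *order-$\ell$* correlator RBM has all sets of size at most $\ell$. The empty set supplies the hidden biases.

We hold the visible biases at zero and take weights $W=iY$ with $Y\in\mathbb R^{M\times D}$. Then

$$\Psi_Y(\sigma)=\prod_{k=1}^M\cosh\big((W\phi(\sigma))_k\big)=\prod_{k=1}^M\cos\theta_k(\sigma),\qquad \theta(\sigma)=Y\phi(\sigma).\tag{2.1}$$

### 2.2 Maximum Cut and Its Relaxations

Normalize the nonnegative edge weights so that $\sum w_{ij}=1$, and put $h(\sigma)=\sum w_{ij}\sigma_i\sigma_j$. The weight of the cut $\sigma$ is $(1-h(\sigma))/2$. Its maximum, OPT, is at least $1/2$.

More generally, let $\mathcal C=\{A\triangle A':A\ne A'\in\mathcal F\}$, so that $|\mathcal C|\le D^2/2$. Let $\mathcal H$ be the space of functions $f=\sum_{C\in\mathcal C}f_C\chi_C$. Give it the inner product $\langle f,g\rangle=\sum f_Cg_C$, which is the mean of $fg$ under the uniform measure, and write $\|f\|_1=\sum|f_C|$. We allow any diagonal Hamiltonian $h\in\mathcal H$ with $\|h\|_1\le1$.

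For a $D\times D$ matrix $B$, define

$$\mathcal LB=\phi^\top B\phi-\operatorname{tr}B\in\mathcal H .$$

The adjoint $\mathcal L^*f$ is the symmetric matrix with zero diagonal and off-diagonal entries $f_{A\triangle A'}$. Each $C$ occurs at most once in each row. Hence

$$\mathcal LI=0,\qquad \|\mathcal L^*f\|_F\le\sqrt D\,\|f\|,\qquad\|\mathcal LB\|\le\sqrt D\,\|B\|_F .\tag{2.2}$$

Matrix norms without a subscript are operator norms.

Call $r\in\mathcal H$ *feasible* if its moment matrix $I+\mathcal L^*r$ is positive semidefinite. This forces $|r_C|\le1$. Set

$$\mathrm{SOS}(h)=\min\{\langle r,h\rangle: r\text{ feasible}\}.$$

Every configuration gives a feasible point $r_C=\chi_C(\sigma)$, so $\mathrm{SOS}(h)\le\min_\sigma h(\sigma)$. The plain family gives the Goemans–Williamson program. The order-$\ell$ family gives the degree-$2\ell$ sum-of-squares relaxation.

### 2.3 Classical Quantum Optimization

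At each step we draw $N$ configurations from a Metropolis chain for $|\Psi_Y|^2$, with one sweep per sample. A sweep visits the sites in order and proposes a fresh uniform value for each spin. The chain may start anywhere.

The logarithmic derivative of (2.1) with respect to $W$ is $i\tan(\theta)\phi^\top$, with $\tan$ applied entrywise. The local energy is $h(\sigma)$. Treating matrices as vectors, form the sample covariances

$$S=\widehat{\mathrm{Cov}}\big(\tan(\theta)\phi^\top,\tan(\theta)\phi^\top\big),\qquad F=\widehat{\mathrm{Cov}}\big(\tan(\theta)\phi^\top,h\big).$$

The usual complex SR direction with diagonal shift $\lambda$ is $i(S+\lambda)^{-1}F$, so SR keeps the weights imaginary. Our update is

$$Y_{t+1}=(1-\eta)Y_t+\eta s^2(S_t+\lambda)^{-1}F_t+\Xi_t,\qquad Y_0^\top Y_0=s^2I.\tag{2.3}$$

Here $s$ is the scale of the orthogonal initialization, and the factor $1-\eta$ is weight decay. The last term depends on a small parameter $\kappa$ and follows either of two rules.

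- **Noise.** The entries of $\Xi_t$ are independent $\mathcal N(0,2\eta\kappa s^2/M)$ variables.
- **Repulsion.** $\Xi_t=\eta\kappa s^2\,Y_t(Y_t^\top Y_t)^{-1}$. This is the log-determinant term familiar from infomax learning [22].

Neither rule refers to $h$.

For the plain RBM we read out a cut as follows. At real arguments $x\in\mathbb R^n$ near the origin,

$$|\Psi_Y(x)|^2=\exp\big(-\|Yx\|^2+O(\|Yx\|^4)\big).$$

We draw $x$ from the Gaussian envelope proportional to $\exp(-\|Yx\|^2)$ and return $\operatorname{sign}(x)$. This step uses only the trained weights.

### 2.4 Hyperparameters

Given $\varepsilon\in(0,1]$, let $\kappa=\varepsilon/(16D^2)$. We will often use $\kappa\le1/64$ and $D\le\kappa^{-1/2}/4$. We run $T$ steps with

$$s=\kappa^8,\quad\lambda=\kappa s^2,\quad\eta=\kappa^{10},\quad N=\lceil\kappa^{-28}\rceil,\quad T=\lceil\kappa^{-17}\rceil .$$

The repulsion rule allows any $M\ge D$, and we take $M=D$. The noise rule uses $M=\lceil\kappa^{-46}\rceil$. In both cases the number of real arithmetic operations, including sampling, is polynomial in $D/\varepsilon$. We have not optimized the exponents. If an operation is undefined, the run stops and returns an arbitrary answer.

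## 3 Results

**Theorem 1.** *Under either rule, with probability at least $1-\kappa$, the matrix $K=Y_T^\top Y_T/s^2$ is positive definite and has the following properties.*

*(a) There is a feasible $r^*$ with $\langle r^*,h\rangle\le\mathrm{SOS}(h)+\varepsilon/16$ such that $\kappa K^{-1}$ and $I+\mathcal L^*r^*$ differ by at most $4\kappa^2$ in every entry.*

*(b) For each $C\in\mathcal C$, choose any pair with $A\triangle A'=C$ and set $\hat r_C=(1-\kappa)\kappa(K^{-1})_{AA'}$. Then $\hat r$ is feasible and $\langle\hat r,h\rangle\le\mathrm{SOS}(h)+\varepsilon/8$.*

*(c) The number $b(K)=-\operatorname{tr}K-\|\mathcal LK-h\|_1$ lies in $[\mathrm{SOS}(h)-\varepsilon/4,\ \mathrm{SOS}(h)]$. In particular, it is a certified lower bound on the ground state energy.*

**Corollary 2.** *On every weighted graph, the plain RBM with the Gaussian readout returns a cut of expected weight at least $(\alpha_{GW}-\varepsilon)\mathrm{OPT}$ in time polynomial in $n/\varepsilon$. Under the repulsion rule it has $n$ hidden units.*

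**Corollary 3.** *On every unweighted graph with at least $\rho\binom n2$ edges, the RBM of order $\ell=1+\lceil12/(\rho\varepsilon^2)\rceil$, followed by correlation rounding, returns a cut of expected weight at least $(1-\varepsilon)\mathrm{OPT}$ in time $n^{O(1/(\rho\varepsilon^2))}$.*

Corollary 3 gives the ratio $0.995$ of [3], or any higher constant below 1, for all sizes and all graphs of the densities studied there.

The proof reduces an SR step to a drift of the Gram matrix, and then shows that this drift decreases a convex potential.

### 3.1 The Potential and the Drift

For $K\succ0$, define

$$\Phi(K)=\operatorname{tr}K+\frac1{2\kappa}\|\mathcal LK-h\|^2-\kappa\ln\det K .$$

This function is strictly convex and diverges at the boundary of the cone and at infinity. It therefore has a unique minimizer $K^*$.

Since $\ln x\le x$, we have $\Phi(K)\ge(1-\kappa)\operatorname{tr}K$. Also $\Phi(I)\le D+1/(2\kappa)$ and $D+2\le1/(2\kappa)$. It follows that

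$$\Phi(K)\le\Phi(I)+1\quad\Longrightarrow\quad\operatorname{tr}K\le1/\kappa .\tag{3.1}$$

This applies in particular to $K^*$. Call $K$ *regular* if $K\succeq\kappa^3I$ and $\Phi(K)\le\Phi(I)+1$.

The operator $u\mapsto\mathcal L(K\mathcal L^*u)$ on $\mathcal H$ is symmetric and positive semidefinite. So there is a unique $u\in\mathcal H$ with

$$\mathcal L(K\mathcal L^*u)+\kappa u=h,\tag{3.2}$$

and $\|u\|\le1/\kappa$. Define

$$X=I-\mathcal L^*u,\qquad V(K)=-KX-XK+2\kappa I .$$

By (2.2), $\|X\|\le1+\sqrt D/\kappa\le\kappa^{-2}/2$.

### 3.2 One Step of Stochastic Reconfiguration

Write $K_t=Y_t^\top Y_t/s^2$.

**Lemma 4.** *Suppose $K_t$ is regular. Conditionally on the past, with probability at least $1-\kappa^{19}$,*

$$K_{t+1}=K_t+\eta\big(V(K_t)+E_t\big),\qquad\|E_t\|_F\le\kappa^7 .$$

*Proof.* Put $U=Y_t/s$ and $K=U^\top U$. By (3.1), $\|U\|_F\le\kappa^{-1/2}$.

*Sampling.* For every $\sigma$ we have $\|\theta\|^2\le s^2D/\kappa\le\beta$, where $\beta=\kappa^{14}$. Thus

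$$1-\beta\le\prod_k(1-\sin^2\theta_k)=|\Psi|^2\le1 .$$

Each proposal is therefore accepted with probability at least $1-\beta$. If all $n$ proposals of a sweep are accepted, the new configuration is the vector of proposals, which is uniform. So the law of each sample, given the past, is within total variation distance $n\beta$ of uniform.

We use Pinelis's inequality [23]: Hilbert-space martingale differences $d_1,\dots,d_N$ of norm at most $c$ satisfy

$$\Pr\big(\|\textstyle\sum_j d_j\|\ge z\big)\le2e^{-z^2/(2Nc^2)}.$$

Let $f(\sigma)$ be a Hilbert-space-valued function of norm at most $a$, and apply the inequality with $c=2a$ and $z=Na\kappa^{13}$. Except with probability $2e^{-\kappa^{-2}/8}$, the sample mean of $f$ is within $a\xi$ of its uniform mean, where

$$\xi=2n\beta+\kappa^{13}\le2\kappa^{13}.$$

*Linearization.* Let $O=\tan(\theta)\phi^\top/s$ and $O_0=U\phi\phi^\top$. Then $\|O_0\|_F\le D\kappa^{-1/2}\le1/(4\kappa)$. Since $|\tan x-x|\le|x|^3$ for $|x|\le1$, we also have $\|O-O_0\|_F\le\beta\|O_0\|_F$.

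Thus $v=(O,h)$ and $v_0=(O_0,h)$ have norm at most $1/\kappa$ and differ by at most $\beta/\kappa$. Apply the sampling bound to $v$ and to $v\otimes v$. The sample covariance of $v$ then differs from the uniform covariance of $v_0$, in Frobenius norm, by at most

$$\kappa^{-2}(\xi+2\beta)+2\kappa^{-2}(\xi+\beta)\le7\kappa^{11}.\tag{3.3}$$

The two terms come from the second moments and from the products of means.

*The ideal step.* The centered version of $\langle O_0,\Delta\rangle$ is $J\Delta:=\mathcal L(U^\top\Delta)$, and $J^*f=U\mathcal L^*f$. Hence the uniform covariance of $O_0$ is $J^*J$, and its covariance with $h$ is $J^*h$. By (3.2),

$$\Delta_0:=(J^*J+\kappa)^{-1}J^*h=J^*(JJ^*+\kappa)^{-1}h=U\mathcal L^*u .$$

Moreover $\|\Delta_0\|_F^2=\langle u,JJ^*u\rangle\le\langle u,h\rangle\le1/\kappa$.

Put $\hat S=S_t/s^2$, $\hat F=F_t/s$ and $\hat\Delta=(\hat S+\kappa)^{-1}\hat F$. Then (2.3) reads

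$$Y_{t+1}/s=U+\eta(\hat\Delta-U)+\Xi_t/s .$$

We have the identity

$$\hat\Delta-\Delta_0=(\hat S+\kappa)^{-1}\big[\hat F-J^*h-(\hat S-J^*J)\Delta_0\big].$$

Together with (3.3), it gives $\|\hat\Delta-\Delta_0\|_F\le7\kappa^{10}(1+\kappa^{-1/2})\le2\kappa^9$. So $\hat\Delta-U$ equals $-UX$ up to an error of norm $2\kappa^9$.

*Repulsion rule.* Here $Y_{t+1}/s=U+\eta P$, with $P=\hat\Delta-U+\kappa UK^{-1}$. Regularity gives $\|\kappa UK^{-1}\|_F^2=\kappa^2\operatorname{tr}K^{-1}\le D/\kappa$. Hence $\|P\|_F\le(3+\sqrt D)\kappa^{-1/2}\le1/\kappa$. Expanding $(U+\eta P)^\top(U+\eta P)$ gives the claimed form, with

$$\|E_t\|_F\le4\kappa^9\|U\|_F+\eta\|P\|_F^2\le2\kappa^8 .$$

*Noise rule.* Let $\tilde U=U+\eta(\hat\Delta-U)$, so that $\|\tilde U\|_F\le2\kappa^{-1/2}$. The same expansion shows that $\tilde U^\top\tilde U$ equals $K-\eta(KX+XK)$ up to an error of norm $2\eta\kappa^8$.

For an independent standard Gaussian $M\times D$ matrix $G$, we have $K_{t+1}=\tilde U^\top\tilde U+2\eta\kappa I+R$, where

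$$R=\sqrt{2\eta\kappa/M}\,(\tilde U^\top G+G^\top\tilde U)+2\eta\kappa\,(G^\top G/M-I).$$

Now $\mathbb E\|\tilde U^\top G\|_F^2=D\|\tilde U\|_F^2$ and $\mathbb E\|G^\top G/M-I\|_F^2=D(D+1)/M$. Therefore

$$(\mathbb E\|R\|_F^2)^{1/2}\le\frac{4\sqrt{2\eta D}+4\eta\kappa D}{\sqrt M}\le\frac{\kappa^4}{\sqrt M}.$$

By Markov's inequality, $\|R\|_F\le\eta\kappa^7/2$ except with probability $4\kappa^{20}$. In that case $\|E_t\|_F\le2\kappa^8+\kappa^7/2\le\kappa^7$.

Under either rule, the failure probability is at most $4e^{-\kappa^{-2}/8}+4\kappa^{20}\le\kappa^{19}$. ∎

### 3.3 Convergence

The next lemma shows that the SR preconditioner turns (2.3) into a descent method for $\Phi$. Define

$$\Theta=X-\kappa K^{-1},\qquad g=\mathcal LK-h+\kappa u,\qquad q=\operatorname{tr}(\Theta K\Theta)+\|g\|^2/\kappa ,$$

and let $Q(K)=\Phi(K)-\Phi(K^*)$.

**Lemma 5.** *For regular $K$,*

$$\langle\nabla\Phi,V\rangle=-2q,\qquad\|V\|_F^2\le4q/\kappa,\qquad\|\nabla\Phi\|_F^2\le2\kappa^{-3}q,\qquad q\ge\kappa^6Q(K).$$

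*Proof.* From the definitions, $V=-K\Theta-\Theta K$ and

$$\nabla\Phi=I+\mathcal L^*(\mathcal LK-h)/\kappa-\kappa K^{-1}=\Theta+\mathcal L^*g/\kappa .$$

By (3.2) and $\mathcal LI=0$,

$$\mathcal L(K\Theta)=\mathcal LK-\mathcal L(K\mathcal L^*u)=g .$$

Hence

$$\langle\nabla\Phi,V\rangle=-2\big\langle\Theta+\mathcal L^*g/\kappa,\ K\Theta\big\rangle=-2q .$$

The second claim follows from $\|K\Theta\|_F^2\le\|K\|\operatorname{tr}(\Theta K\Theta)$ and (3.1).

For the third, $K\succeq\kappa^3I$ gives $\|\Theta\|_F^2\le\kappa^{-3}\operatorname{tr}(\Theta K\Theta)$. Then (2.2) and Cauchy–Schwarz give $\|\nabla\Phi\|_F^2\le(\kappa^{-3}+D/\kappa)q\le2\kappa^{-3}q$.

Finally, every matrix on the segment from $K$ to $K^*$ has norm at most $1/\kappa$. The term $-\kappa\ln\det$ therefore makes $\Phi$ strongly convex on that segment with modulus $\kappa^3$. This gives $Q(K)\le\|\nabla\Phi\|_F^2/(2\kappa^3)\le\kappa^{-6}q$. ∎

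**Lemma 6.** *Let $K$ be regular, and let $K^+=K+\eta(V(K)+E)$ with $E$ symmetric and $\|E\|_F\le\kappa^7$. Then $K^+\succeq\kappa^3I$ and*

$$Q(K^+)\le(1-\kappa^{16})Q(K)+2\kappa^{21}.$$

*Proof.* Write

$$K^+=(I-\eta X)K(I-\eta X)-\eta^2XKX+2\eta\kappa I+\eta E .$$

Using $\|X\|\le\kappa^{-2}/2$ and $\|K\|\le1/\kappa$, the smallest eigenvalue of $K^+$ is at least

$$\kappa^3(1-\eta\kappa^{-2})-\eta\kappa^5+2\eta\kappa-\eta\kappa^7\ge\kappa^3 .$$

On the convex set of matrices $\succeq\kappa^3I$, the Hessian of $\Phi$ is bounded by $D/\kappa+\kappa^{-5}\le2\kappa^{-5}$. Lemma 5 gives

$$\langle\nabla\Phi,E\rangle\le\sqrt{2\kappa^{-3}q}\;\kappa^7\le q/2+\kappa^{11},\qquad\|V+E\|_F^2\le8q/\kappa+2\kappa^{14}.$$

By Taylor's theorem and $\eta=\kappa^{10}$,

$$\Phi(K^+)-\Phi(K)\le-2\eta q+\eta\big(q/2+\kappa^{11}\big)+\eta^2\kappa^{-5}\big(8q/\kappa+2\kappa^{14}\big)\le-\eta q+2\eta\kappa^{11}.$$

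Now apply $q\ge\kappa^6Q(K)$. ∎

### 3.4 Proof of Theorem 1

The matrix $K_0=I$ is regular. As long as the event of Lemma 4 holds at every step, Lemma 6 gives by induction

$$Q(K_t)\le(1-\kappa^{16})^tQ(I)+2\kappa^5 .$$

In particular $\Phi(K_t)\le\Phi(I)+1$, so $K_t$ stays regular. The probability that some step fails is at most $T\kappa^{19}\le\kappa$.

Since $Q(I)\le1/\kappa$ and $e^{-1/\kappa}\le\kappa^6$, the final matrix $K=K_T$ satisfies $Q(K)\le3\kappa^5$.

*Distance to the minimizer.* Let $x_j$ be the eigenvalues of $(K^*)^{-1}K$. The first two terms of $\Phi$ are convex and $\nabla\Phi(K^*)=0$, so

$$Q(K)\ge\kappa\sum_j(x_j-1-\ln x_j).$$

The function $x-1-\ln x$ is at least $(x-1)^2/3$ on $[1/2,3/2]$, and at least $1/12$ outside that interval. Hence

$$|x_j-1|\le3\kappa^2,\qquad|x_j^{-1}-1|\le4\kappa^2 .\tag{3.4}$$

*The minimizer.* Put $r^*=(\mathcal LK^*-h)/\kappa$. The equation $\nabla\Phi(K^*)=0$ says that

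$$Z^*:=I+\mathcal L^*r^*=\kappa(K^*)^{-1}\succ0 .$$

So $r^*$ is feasible, and $\|\mathcal LK^*-h\|_1\le\kappa D^2/2$. Taking the inner product of the last display with $K^*$ gives

$$\kappa D=\operatorname{tr}K^*+\langle r^*,h\rangle+\kappa\|r^*\|^2 .\tag{3.5}$$

For any $B\succeq0$ and any feasible $r$,

$$\langle r,h\rangle=\langle I+\mathcal L^*r,B\rangle-\operatorname{tr}B-\langle r,\mathcal LB-h\rangle\ge b(B).$$

Thus

$$b(B)\le\mathrm{SOS}(h)\quad\text{for all }B\succeq0 .\tag{3.6}$$

*Part (a).* By (3.5), and by (3.6) with $B=K^*$,

$$\langle r^*,h\rangle\le\kappa D-\operatorname{tr}K^*\le\mathrm{SOS}(h)+\kappa D+\kappa D^2/2\le\mathrm{SOS}(h)+\varepsilon/16 .$$

By (3.4), $\kappa K^{-1}-Z^*=(Z^*)^{1/2}B(Z^*)^{1/2}$ for some $B$ with $\|B\|\le4\kappa^2$. The diagonal entries of $Z^*$ equal 1, so every entry of this difference has absolute value at most $4\kappa^2$.

*Part (b).* Write $\hat r=(1-\kappa)\tilde r$. By (a), $|\tilde r_C-r^*_C|\le4\kappa^2$, so $\|\mathcal L^*(\tilde r-r^*)\|\le4\kappa^2D\le\kappa$. Therefore

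$$I+\mathcal L^*\hat r=\kappa I+(1-\kappa)\big(Z^*+\mathcal L^*(\tilde r-r^*)\big)\succeq0 .$$

Also $|\hat r_C-r_C^*|\le2\kappa$, so the two objective values differ by at most $2\kappa\le\varepsilon/16$.

*Part (c).* The upper bound is (3.6). By (3.4), the trace norm of $K-K^*$ is at most $3\kappa^2\operatorname{tr}K^*\le3\kappa$. Hence

$$\operatorname{tr}K\le\operatorname{tr}K^*+3\kappa,\qquad\|\mathcal L(K-K^*)\|_1\le D\|K-K^*\|_F\le3\kappa D .$$

By (3.5), $\operatorname{tr}K^*\le\kappa D-\mathrm{SOS}(h)$. Combining these bounds,

$$b(K)\ge\mathrm{SOS}(h)-\kappa\big(4D+3+D^2/2\big)\ge\mathrm{SOS}(h)-\varepsilon/4 .\qquad∎$$

### 3.5 Approximation Ratios

*Proof of Corollary 2.* The envelope is a centered Gaussian with covariance proportional to $K^{-1}$. On the event of Theorem 1, its correlation coefficients satisfy

$$|c_{ij}-r^*_{\{i,j\}}|\le\frac{8\kappa^2}{1-4\kappa^2}\le\kappa .$$

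The signs of $x_i$ and $x_j$ differ with probability $\arccos(c_{ij})/\pi$, which is at least $\alpha_{GW}(1-c_{ij})/2$ [11]. The expected cut is therefore at least

$$\alpha_{GW}\,\frac{1-\langle r^*,h\rangle-\kappa}{2}\ge\alpha_{GW}\big(\mathrm{OPT}-\varepsilon/16\big).$$

Since $\mathrm{OPT}\ge1/2$, the unconditional expectation is at least $(1-\kappa)(1-\varepsilon/8)\,\alpha_{GW}\mathrm{OPT}\ge(\alpha_{GW}-\varepsilon)\mathrm{OPT}$. ∎

*Proof of Corollary 3.* We use the correlation rounding of [24, 25] and include the argument for completeness.

Let $\tilde{\mathbb E}f$ be the uniform mean of $(1+\hat r)f$. By Theorem 1(b), $\tilde{\mathbb E}p^2\ge0$ for every polynomial $p$ of degree at most $\ell$. The indicator of an assignment to at most $\ell$ spins is such a polynomial and equals its own square. So $\tilde{\mathbb E}$ defines consistent probability distributions on all sets of at most $\ell$ spins.

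The rounding has three steps.

1. Choose $t$ uniformly from $\{0,\dots,\ell-2\}$, and choose $t$ sites independently and uniformly.
2. Sample the spins at those sites from their joint distribution.
3. Draw every spin independently from its conditional marginal.

Let $I_{ij}$ and $\gamma_{ij}$ be the mutual information and covariance of spins $i$ and $j$, conditioned on the outcome of step 2. A single spin has entropy at most $\ln2$. By the chain rule, the expectation of $I_{ij}$, averaged over all $n^2$ ordered pairs, is at most $\ln2/(\ell-1)$. Pinsker's inequality gives $\gamma_{ij}^2\le2I_{ij}$, so

$$\mathbb E\sum_{i<j}\gamma_{ij}^2\le\frac{n^2\ln2}{\ell-1}.$$

The graph has $m\ge\rho n^2/4$ edges. By Cauchy–Schwarz, the expected energy of the output exceeds $\langle\hat r,h\rangle$ by at most

$$\frac1m\,\mathbb E\sum_{\text{edges}}|\gamma_{ij}|\le\sqrt{\frac{4\ln2}{\rho(\ell-1)}}\le\frac\varepsilon2 .$$

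On the event of Theorem 1, the expected cut is therefore at least $\mathrm{OPT}-5\varepsilon/16$. Unconditionally it is at least $(1-\kappa)(1-5\varepsilon/8)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. The time bound follows from $D\le(n+1)^\ell$. ∎

**Other roundings.** By Theorem 1(b), any rounding whose guarantee is relative to the value of a supplied feasible solution carries over, with additive loss $O(\varepsilon)$. For example, at $\ell=2$ the point $\hat r$ satisfies the triangle inequalities. Indeed, $f=1+\sigma_i\sigma_j+\sigma_j\sigma_k+\sigma_i\sigma_k$ obeys $f=f^2/4$, as do its images under spin flips. This is the relaxation that Buhai et al. [26] round to obtain $\alpha_{GW}+\Omega(1/(d\log d))$ on graphs of maximum degree $d$.

**The preconditioner is needed.** Suppose we replace $(S+\lambda)^{-1}$ by a scalar. The drift then has $X=I-c\,\mathcal L^*h$ for a constant $c$. At a positive definite fixed point, $KX+XK=2\kappa I$ forces $X=\kappa K^{-1}\succ0$. On the complete bipartite graph with $n/2$ vertices per side, this forces every off-diagonal entry of $X$ to have absolute value below $2/n$. The readout then cuts only a $1/2+O(1/n)$ fraction of the edges, although $\mathrm{OPT}=1$. This agrees with the advantage of SR observed in [4].

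## 4 Outlook

Regularized SR on an imaginary RBM is a polynomial-time solver for sum-of-squares relaxations. It attains the optimal worst-case constant for MaxCut with one hidden unit per spin, gives an approximation scheme on dense graphs with correlator inputs, and certifies its own accuracy.

The result has two limitations. First, the exponents are far too large for practice, and dedicated semidefinite solvers and dense-graph schemes [27] are much faster. Second, the Born distribution on the hypercube stays nearly uniform during training. This is why sampling is efficient, and it is also why a rounding step is needed. It remains open whether a comparable guarantee holds for direct Born samples at the strong couplings reached in [3].
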